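\documentclass{elsart}

\usepackage{amsmath,amssymb}

\newcommand{\sq}{\sin^2 2\theta}
\newcommand{\dm}{\Delta m^2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lG}{\ell_\mathrm{G}}

\begin{document}

\begin{frontmatter}

\title{Oscillation fits without pseudo-experiments:
  confidence regions with guaranteed coverage at any sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Confidence regions for neutrino oscillation parameters rely either on
  the asymptotic $\chi^2$-cut or on Monte Carlo simulation. In this letter
  an explicit upper bound on the tail probability of the profile
  likelihood ratio is derived. It holds for any number of events, for
  binned and event-by-event likelihoods, and in the presence of nuisance
  parameters, physical boundaries, multiple maxima and unidentified
  parameters. It gives regions of the Feldman--Cousins type with proven
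  coverage and needs no simulated data. Furthermore, I show that the bound
  is asymptotically exact. At identified parameter points it reproduces
  the limiting $p$-value, with an error of order $N^{-1/2}$ up to
  logarithms for exposure $N$. In the absence of oscillations it
  reproduces the look-elsewhere tail at high significance, including its
  constant.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The first KamLAND measurement~\cite{kamland} determined $\sq$ and $\dm$
from 54 events, through a survival probability that is far from linear in
$\dm$. Schwetz~\cite{schwetz} asked whether the usual $\chi^2$-cut can be
trusted in such a situation. He calibrated the likelihood ratio $\Delta X^2$
by the Feldman--Cousins method~\cite{FC}, with $10^4$ to $10^5$ simulated
experiments per grid point, and found moderate deviations from the $\chi^2$
approximation. Simulation is still the standard answer to this question. It
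has been accelerated by importance sampling~\cite{berns}. It has also been
extended to nuisance parameters by simulating at their fitted
values~\cite{nova}, but then coverage is no longer guaranteed.

The analytical results fall into two groups. Those with sharp constants
assume Gaussian data or a limit of large samples or high thresholds. This
applies to the theorems of Wilks and Chernoff~\cite{wilks,chernoff}, to the
look-elsewhere formulas~\cite{davies,GV,RS} reviewed in Ref.~\cite{lee}, and
to the treatments of a frequency parameter in Refs.~\cite{KSZ,CHS}. Those
valid for finite samples have other limitations. Finite-sample versions of
Wilks' theorem~\cite{spokoiny,AR} need a well identified, locally quadratic
model. The recent bounds of Ref.~\cite{CPZ} concern logistic regression, and
their quantiles are sharp up to constant factors. Universal
inference~\cite{universal} is very general, but it changes the statistic and
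remains conservative for large samples~\cite{dunn}.

The aim of this letter is to obtain both properties at once, for the
statistic $\Delta X^2$ itself. In Sec.~\ref{sec:bound} I derive a bound on
its tail probability which holds at every exposure and contains no
unspecified constants. Sec.~\ref{sec:regions} turns it into confidence
regions. In Sec.~\ref{sec:sharp} the bound is shown to be asymptotically
exact at identified points. Sec.~\ref{sec:lee} treats the test for the
presence of oscillations, and Sec.~\ref{sec:conclusions} contains the
conclusions. To my knowledge no earlier bound combines these properties.

Several classical ideas are used. The closest earlier work is Skovgaard's
formula for the intensity of local maxima of a likelihood~\cite{skovgaard},
together with the Kac--Rice bound on a domain with faces~\cite{AW}. Fourier
methods for crossings of Poisson sums appear in Ref.~\cite{BD}, and the
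saddle point method goes back to Ref.~\cite{daniels}. Kac--Rice formulas
require probability densities, which counting data need not have. I avoid
this by touching the likelihood with paraboloids, a device borrowed from the
theory of elliptic equations~\cite{savin}.

\section{A finite-sample bound on the distribution of $\Delta X^2$}
\label{sec:bound}

Let $\omega=(\psi,\nu)$ range over a compact box $B\subset\mathbb{R}^k$,
where $\psi$ are the parameters of interest and $\nu$ the nuisance
parameters. The events $E_i$ form a Poisson process with spectrum
$f(E;\omega)$ on a domain of finite measure. For binned data $E$ labels the
bins and integrals over $E$ are sums. Pull terms are described by an
independent Gaussian vector $z$ with mean $\mu(\omega)$ and unit covariance.
Up to a term independent of $\omega$ the log-likelihood is
\begin{equation}\label{eq:ell}
  \ell(\omega)=\sum_i\ln f(E_i;\omega)-\int f(E;\omega)\,\dd E
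  +z\cdot\mu(\omega)-\tfrac12|\mu(\omega)|^2 .
\end{equation}
I assume only that $\ln f$ and $\mu$ are twice continuously differentiable
in $\omega$ near $B$, and that they and these derivatives are bounded. For
KamLAND one may take $\psi=(\sq,\dm)$, with $\nu$ the flux
normalisation.\footnote{The binned statistic of Ref.~\cite{schwetz} has the
form~(\ref{eq:ell}). The unbinned one uses a Gaussian approximation for the
total rate, which is replaced here by the Poisson factor and a pull term.}

Let $\omega_0=(\psi_0,\nu_0)$ be the true point, let $f_0$ and $\mu_0$ be the
corresponding predictions, and put $B_0=\{\omega\in B:\psi=\psi_0\}$. The
quantities of interest are
\begin{equation}
  \Delta X^2(\psi_0)=2\max_B\ell-2\max_{B_0}\ell\,,\qquad
  p(c;\omega_0)=P_{\omega_0}\big(\Delta X^2(\psi_0)\ge c\big)\,.
\end{equation}

\subsection{Statement of the bound}

The box is the disjoint union of its relatively open faces $F$, including
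the interior and the vertices. Let $\mathcal{C}_F$ be the outward normal
cone of $F$. It consists of the vectors $g$ with $g_j=0$ if $\omega_j$ varies
on $F$, and with $g_j\ge0$ ($g_j\le0$) if $\omega_j$ is at its upper (lower)
end. An integral over a single point means evaluation at that point. Put
$d=k+1$, and let $\gamma_V$ be the centred Gaussian density with covariance
$V$.

The bound contains some free quantities. First choose a positive diagonal
$k\times k$ matrix $A$ and positive numbers $\eta,\tau,\delta$, which control
a small amount of smoothing. Define
\begin{equation}
  \Sigma=\mathrm{diag}(\tau^2,\eta A)\,,\qquad
  \Pi=P\big(\tau G-\tfrac12\eta\chi^2_k\ge-\delta\big)\,,
\end{equation}
where $G$ is standard normal and independent of the variable $\chi^2_k$.
Next, for each $\omega\in F$ and $g\in\mathcal{C}_F$ choose a reference point
$\tilde\omega\in B_0$. Finally, for each $\omega$ and
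$v=(x,g)\in\mathbb{R}^d$ choose a vector $w\in\mathbb{R}^d$ and a positive
definite matrix $J$ of size $\dim F$. All choices are measurable and
non-random. With the subscript $F$ denoting the block along $F$, set
\begin{gather}
  T=\big(\ell(\omega)-\ell(\tilde\omega),\,\nabla\ell(\omega)\big)\,,\qquad
  H=\big(A-\nabla^2\ell(\omega)\big)_F\,,\\
  Y=\mathrm{tr}(J^{-1}H)-\dim F\,,\qquad
  M(w)=\mathrm{E}_{\omega_0}\exp\big(w\cdot T+Y+\tfrac12w^T\Sigma w\big)\,.
\end{gather}
At a vertex $Y=0$ and $\det J=1$.

Both $T$ and $Y$ are linear in the data. From Eq.~(\ref{eq:ell}) one reads
off
\begin{equation}
  T=T^0+\sum_it(E_i)+b^Tz\,,\qquad Y=Y^0+\sum_it_Y(E_i)+b_Y\cdot z\,,
\end{equation}
with non-random $T^0,Y^0,b,b_Y$. I call $t$ and $t_Y$ the event weights.
Campbell's formula~\cite{kingman} gives, also for complex $w$,
\begin{align}\label{eq:M}
  \ln M(w)={}&w\cdot T^0+Y^0+\int\big(e^{w\cdot t+t_Y}-1\big)f_0\,\dd E
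  \nonumber\\
  &+(bw+b_Y)\cdot\mu_0+\tfrac12(bw+b_Y)^2+\tfrac12w^T\Sigma w\,.
\end{align}
Thus $M$ follows from the predicted spectrum by integration over energy.

\medskip\noindent
{\bf Result 1.} {\it For every $c$, every $\omega_0\in B$ and every choice of
the free quantities,
\begin{equation}\label{eq:main}
  p(c;\omega_0)\le\bar p(c;\omega_0)\equiv\frac1\Pi\sum_F
  \int_F\dd\omega\int_{\mathcal{C}_F}\dd g\int_{c/2-\delta}^\infty\dd x\;
  \rho\,,
\end{equation}
where
\begin{equation}\label{eq:rho}
  \rho=\det J\;e^{-w\cdot v}\int\frac{\dd^d\xi}{(2\pi)^d}\,|M(w+i\xi)|\,.
\end{equation}}

\subsection{Derivation}

Fix a data set with $\Delta X^2\ge c$, and let $\hat\omega$ be a global
maximum of $\ell$. Write $|y|_A^2=y^TAy$. For every $y\in\mathbb{R}^k$ let
$\omega_y$ be a point of $B$ which maximises
$\ell(\omega)-\frac12|\omega-y|_A^2$, and let $F$ be its face. The first and
second order conditions for this maximum are
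\begin{equation}\label{eq:kkt}
  g_y\equiv\nabla\ell(\omega_y)+A(y-\omega_y)\in\mathcal{C}_F\,,\qquad
  H\ge0\ \mbox{ at }\omega_y\,.
\end{equation}
Comparison with the competitor $\hat\omega$ gives
\[
  \ell(\omega_y)-\tfrac12|\omega_y-y|_A^2\ge
  \ell(\hat\omega)-\tfrac12|\hat\omega-y|_A^2 .
\]
Since $\ell(\omega_y)\le\ell(\hat\omega)$, and since
$\ell(\hat\omega)-\ell(\tilde\omega)\ge c/2$ for every $\tilde\omega\in B_0$,
it follows that
\begin{equation}\label{eq:two}
  |\omega_y-y|_A\le|\hat\omega-y|_A\,,\qquad
  \ell(\omega_y)-\ell(\tilde\omega)\ge\frac c2-\frac12|\hat\omega-y|_A^2\,.
\end{equation}

Now consider the non-negative function
\begin{align}
  \Xi(\omega,g)&=\int_{c/2-\delta}^\infty\dd x\,\gamma_\Sigma(v-T)\nonumber\\
  &=\gamma_{\eta A}\big(g-\nabla\ell(\omega)\big)\,
  P_G\Big(\ell(\omega)-\ell(\tilde\omega)+\tau G\ge\frac c2-\delta\Big)\,,
\end{align}
where $P_G$ is the probability over $G$ alone. By Eqs.~(\ref{eq:kkt}) and
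(\ref{eq:two}),
\begin{equation}\label{eq:Xi}
  \Xi(\omega_y,g_y)\ge\gamma_{\eta A}\big(A(y-\hat\omega)\big)\,
  P_G\big(\tau G-\tfrac12|\hat\omega-y|_A^2\ge-\delta\big)\,.
\end{equation}
The integral of the right-hand side over $y$ equals $\Pi/\det A$.

On $F\times\mathcal{C}_F$ define the map
$(\omega,g)\mapsto\omega+A^{-1}\big(g-\nabla\ell(\omega)\big)$. Its Jacobian
matrix is block triangular, with determinant $\det H/\det A$. According to
Eq.~(\ref{eq:kkt}), every $y$ has on some face a preimage $(\omega_y,g_y)$
with $H\ge0$. The area formula~\cite{EG} states that the integral of a
non-negative function times the absolute Jacobian equals the integral over
$y$ of its sum over all preimages. Keeping only the preimage just found and
using Eq.~(\ref{eq:Xi}), one obtains for every data set
\begin{equation}\label{eq:path}
  \Pi\;\mathbf{1}_{\{\Delta X^2\ge c\}}\le\sum_F\int_F\dd\omega
  \int_{\mathcal{C}_F}\dd g\int_{c/2-\delta}^\infty\dd x\;
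  \gamma_\Sigma(v-T)\,\det H\;\mathbf{1}_{\{H\ge0\}}\,.
\end{equation}

For $H\ge0$ the inequality $s\le e^{s-1}$, applied to the eigenvalues of
$J^{-1}H$, gives $\det H\le\det J\,e^Y$. This step makes the expectation
calculable. For any real $w$ the Fourier representation of the Gaussian,
with the contour shifted by $w$, yields
\begin{equation}
  \mathrm{E}_{\omega_0}\big[e^Y\gamma_\Sigma(v-T)\big]
  =\int\frac{\dd^d\xi}{(2\pi)^d}\,e^{-(w+i\xi)\cdot v}M(w+i\xi)\,.
\end{equation}
The exchange of integrals is allowed because
$|M(w+i\xi)|\le M(w)e^{-\xi^T\Sigma\xi/2}$. Taking the expectation of
Eq.~(\ref{eq:path}) and bounding the last integrand by its modulus proves
Result~1.

\subsection{Removing the Fourier integral}

Let $f_w=f_0\,e^{w\cdot t+t_Y}$ be the tilted spectrum, and define
\begin{equation}
  W=\int tt^Tf_w\,\dd E+b^Tb+\Sigma\,,
\end{equation}
\begin{equation}
  \kappa=\max_{\xi\neq0}\frac{\int(\xi\cdot t)^4f_w\,\dd E}{(\xi^TW\xi)^2}\,,
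  \qquad a=\min_{\xi\neq0}\frac{\xi^T\Sigma\xi}{\xi^TW\xi}\,.
\end{equation}
From Eq.~(\ref{eq:M}) one has
\begin{equation}
  \frac{|M(w+i\xi)|}{M(w)}=\exp\Big[-\int(1-\cos\xi\cdot t)f_w\,\dd E
  -\tfrac12|b\xi|^2-\tfrac12\xi^T\Sigma\xi\Big].
\end{equation}
Put $q=\xi^TW\xi$. Since $1-\cos s\ge s^2/2-s^4/24$, this ratio is at most
$\exp(-q/2+\kappa q^2/24)$. For $q\le4/\kappa$ the inequality
$e^s\le1+se^s$ bounds it further by $e^{-q/2}+\kappa q^2e^{-q/3}/24$. For
$q>4/\kappa$ the ratio is at most $e^{-\xi^T\Sigma\xi/2}$, and there
$\xi^T\Sigma\xi>4a/\kappa$. Integrating the three Gaussian expressions gives
\begin{equation}\label{eq:closed}
  \rho\le\det J\,\frac{M(w)\,e^{-w\cdot v}}{(2\pi)^{d/2}}
  \left[\frac{1+C_d\,\kappa}{\sqrt{\det W}}
  +\frac{P(\chi^2_d>4a/\kappa)}{\sqrt{\det\Sigma}}\right],
\end{equation}
where $C_d=(3/2)^{d/2+2}\,d(d+2)/24$.

Hence Result~1 also holds with this closed form in place of $\rho$. The
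natural choice of $w$ minimises the convex function $\ln M(w)-w\cdot v$.
Eq.~(\ref{eq:closed}) is then a saddle point density, with corrections that
turn it into a strict upper bound.

\section{Confidence regions with guaranteed coverage}
\label{sec:regions}

For confidence level $\beta$ define
\begin{equation}\label{eq:region}
  \mathcal{R}_\beta=\Big\{\psi:\ \sup_\nu\,
  \bar p\big(\Delta X^2_\mathrm{data}(\psi);\psi,\nu\big)>1-\beta\Big\}\,.
\end{equation}
If the true $\psi_0$ is excluded, Result~1 implies
$p(\Delta X^2_\mathrm{data};\omega_0)\le1-\beta$. An exact $p$-value
satisfies this with probability at most $1-\beta$. Therefore
\begin{equation}\label{eq:cover}
  P_{\omega_0}(\psi_0\in\mathcal{R}_\beta)\ge\beta
  \quad\mbox{for all }\omega_0\in B\mbox{ and every exposure.}
\end{equation}
As in Ref.~\cite{BB}, the supremum may be restricted to a confidence set for
$\nu$ of level $1-\beta'$, if $\beta'$ is added to $\bar p$. Taking a
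supremum over nuisance parameters is a known remedy, but it is regarded as
infeasible when each value needs its own simulation~\cite{nova}. Here it is
the maximisation of an explicit function.

Note that the free quantities affect only the size of the region. A poor
choice, or an incomplete optimisation of them, cannot spoil
Eq.~(\ref{eq:cover}). For the KamLAND fit with one normalisation parameter,
Eqs.~(\ref{eq:main}) and (\ref{eq:closed}) amount to four-dimensional
integrals. The same integrals serve at $1\sigma$ and at $5\sigma$, and no
rare fluctuation has to be sampled.

\section{Comparing the bound with the exact distribution}
\label{sec:sharp}

A solvable example indicates the size of the constants. The derivation of
Eq.~(\ref{eq:rho}) applies to any data for which $M$ is finite, so consider
$n$ exponential variables with unknown rate. The likelihood has a single
maximum and $H$ is non-random, so that $J=H$ involves no loss. Also, $T$ is
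an affine function of the sum of the variables. Without smoothing the only
loss comes from taking the modulus. At the saddle point this step replaces
the gamma density $n^{n-1}e^{-n}/\Gamma(n)$ by
$(2\pi)^{-1}\int(1+\xi^2)^{-n/2}\dd\xi$. The ratio is the same at every
point,
\begin{equation}
  \frac{e^n\,\Gamma(n)\,\Gamma\big(\frac{n-1}2\big)}
  {2\sqrt\pi\,n^{n-1}\,\Gamma\big(\frac n2\big)}
  =1+\frac5{6n}+O(n^{-2})\,,
\end{equation}
and equals $1.016$ for $n=54$.

For the general problem let $f=Nh$ and $\mu=\sqrt N\bar\mu$, where the
exposure $N$ tends to infinity. The functions $\ln h$ and $\bar\mu$ are
fixed and have bounded derivatives of all orders. I consider two cases.

\begin{itemize}
\item[(A)] {\it Identified point.} No other point of $B$ gives the same
  distribution as $\omega_0$, and the Fisher matrix $I$ per unit exposure is
  non-singular. The point may lie on the boundary, for instance at $\sq=1$.
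\item[(B)] {\it No oscillations.} Here $\omega=(s,\nu,m)$, with an amplitude
  $s\ge0$ and a frequency $m$ on which the model does not depend when $s=0$.
  The hypothesis is $s=0$, and $\nu_0$ is an interior point. The true
  distribution is obtained only for $(s,\nu)=(0,\nu_0)$. At these values the
  covariance matrix of $\partial_s\ell$, $\partial_s\partial_m\ell$ and
  $\nabla_\nu\ell$ is non-singular for every $m$.
\end{itemize}

In case (A) let $Z$ be a centred Gaussian vector with covariance $I$, and
put $\lG(u)=Z\cdot u-\frac12u^TIu$. Let $D(Z)$ be twice the difference
between the maxima of $\lG$ on the tangent cones of $B$ and of $B_0$ at
$\omega_0$. Chernoff's theorem~\cite{chernoff} states that $p(c)$ tends to
$Q(c)=P(D\ge c)$. At an interior point $Q$ is the $\chi^2$ tail with
$\dim\psi$ degrees of freedom.

\medskip\noindent
{\bf Result 2.} {\it In case (A) fix $c_0>0$. The free quantities can be
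chosen such that, uniformly for $c\ge c_0$ and for every $j$,
\begin{equation}\label{eq:sharpA}
  \bar p(c)\le(1+\epsilon)\,Q(c-\epsilon)+O(N^{-j})\,,\qquad
  \epsilon=O\big(N^{-1/2}\ln^KN\big)\,,
\end{equation}
with some constant $K$. This holds even for the closed
form~(\ref{eq:closed}). In particular $\bar p(c)-p(c)\to0$.}
\medskip

For two oscillation parameters at an interior point the leading term is
$(1+O(\epsilon))\,e^{-c/2}$. The error is a relative one, so the bound
remains accurate in the far tail. The guaranteed critical value at such a
point tends to the usual one, {\it e.g.}\ $5.99$ at 95\% CL.

\subsection{Reduction to a Gaussian integral}
\label{sec:reduction}

Both cases are treated together. Use local coordinates
$u=\sqrt N(\omega-\omega_0)$ in case (A). In case (B) use
$u=\sqrt N(s,\nu-\nu_0)$ and leave $m$ unscaled. There $\lG$ is defined as
above, with $I=I(m)$, and with a Gaussian process $Z=Z(m)$ that has the
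covariance of the score $\nabla_u\ell$ at $u=0$. Put $L=\ln N$ and choose, in
these coordinates,
\begin{equation}
  \lambda=L^{K_0}N^{-1/2},\qquad A=\lambda\,\mathbf{1}\,,\qquad
  \eta=\tau=\lambda\,,\qquad\delta=\lambda L^2 ,
\end{equation}
where $K_0$ is a large constant. Then $\Sigma=\lambda^2\mathbf{1}$.

Below, $C$ and $K$ denote constants independent of $K_0$, and $\epsilon_0$ is
any quantity bounded by $CL^KN^{-1/2}$. The symbol $\epsilon$ has the same
meaning, except that the exponent may depend on $K_0$. A term is called
negligible if it is $O(N^{-j})$ for every $j$. For example $1-\Pi$ is
negligible.

{\it The region $|u|>L$.} Take $\tilde\omega=\omega_0$, $J=N^2\mathbf{1}$ and
$w=\big(\frac12,\,g/(N^2|g|)\big)$, with the second entry zero if $g=0$. The
gradient and Hessian terms then change $\ln M$ by $O(1)$, and the remaining
term is
\begin{equation}
  \ln\mathrm{E}\,e^{[\ell(\omega)-\ell(\omega_0)]/2}
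  =-\frac N2\int\big(\sqrt h-\sqrt{h_0}\big)^2\dd E
  -\frac N8|\bar\mu-\bar\mu_0|^2\le-\frac{|u|^2}C\,.
\end{equation}
The inequality follows from the non-singularity of $I$ near the true values,
and from identifiability and compactness elsewhere. The bracket in
Eq.~(\ref{eq:closed}) is bounded by a power of $N$, because $W\ge\Sigma$ and
$\kappa\le\sup_E|t|^2/\lambda^2$. The factor
$e^{-w\cdot v}=e^{-x/2-|g|/N^2}$ makes the integrals over $x$ and $g$
converge. The total is at most a power of $N$ times $e^{-L^2/C}$, which is
negligible.

{\it Preparations for $|u|\le L$.} Taylor expansion for $|u|\le CL^2$ shows
the following. The means and covariances of $\ell(\omega)-\ell(\omega_0)$ and
of its first two derivatives agree with those of $\lG$ up to $\epsilon_0$.
The event weights of these quantities are $\epsilon_0$, and those of
$\nabla_u\ell$ are $O(N^{-1/2})$. In case (B), $\partial_m\ell$ vanishes at
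$s=0$, and $\partial_m\ell/u_s$ also has event weights $O(N^{-1/2})$. By the
non-singularity assumptions, the event weights of any linear combination of
the components of $\nabla\ell$ are therefore at most $CN^{-1/2}$ times its
standard deviation.

Let $g_u$ be the $u$-components of $g$. If $|g_u|\le L^2$, let $\tilde u$
maximise $\lG$ on the rescaled $B_0$, at the given $m$ and for the value
$Z=g_u+Iu$. Otherwise put $\tilde u=0$. In either case
$|\tilde u|\le CL^2$. Take $\tilde\omega$ to be the point with coordinates
$\tilde u$ and the same $m$. With $\alpha=u-\tilde u$ the first component of
$T$ is
\begin{equation}\label{eq:r}
  \ell(\omega)-\ell(\tilde\omega)=\alpha\cdot\nabla_u\ell(\omega)+r\,.
\end{equation}
The Taylor remainder $r$ has mean $\frac12\alpha^TI\alpha+\epsilon_0$,
standard deviation $\epsilon_0$ and event weights $\epsilon_0N^{-1/2}$.

Let $T^*$ be $T$ plus independent Gaussian noise of covariance $\Sigma$. Let
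$\bar v$ and $V$ be its mean and covariance, both bounded by $L^K$. For any
$\xi$ write $\xi\cdot T=\xi_0r+\xi'\cdot\nabla\ell$ and $q=\xi^TV\xi$. Since
$q\ge\lambda^2\xi_0^2$, the standard deviation of $\xi_0r$ is at most
$\sqrt q\,\epsilon_0/\lambda\le\sqrt q$ for large $K_0$. That of
$\xi'\cdot\nabla\ell$ is then at most $2\sqrt q$. The estimates of the event
weights give
\begin{equation}\label{eq:jump}
  |\xi\cdot t(E)|\le C\sqrt{\xi^TV\xi/N}\,.
\end{equation}

Suppose now that $w^TVw\le L^K$ and $\|J^{-1}\|\le L^K$. Then
$w\cdot t+t_Y=\epsilon_0$ uniformly in $E$, and the variance of $w\cdot T+Y$
is at most $L^K$. Hence the exponential in Eq.~(\ref{eq:M}) may be expanded
to second order with total error $\epsilon_0$. Moreover
$W=(1+\epsilon_0)V$ as quadratic forms, $\kappa\le C/N$ by
Eq.~(\ref{eq:jump}), and $a\ge\lambda^2/L^K$. For large $K_0$ this gives
$4a/\kappa\ge L^2$, so the second term in the bracket of
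Eq.~(\ref{eq:closed}) is negligible. Writing $\rho$ from now on for the
closed form, one finds
\begin{align}\label{eq:gauss}
  \rho\le{}&\frac{(1+\epsilon_0)\det J}{\sqrt{(2\pi)^d\det V}}\,
  \exp\Big[\mathrm{E}Y+\tfrac12\mathrm{Var}\,Y\nonumber\\
  &\qquad+w\cdot\big(\bar v+\mathrm{Cov}(T,Y)-v\big)+\tfrac12w^TVw\Big].
\end{align}
The region is now divided according to $R^2=(v-\bar v)^TV^{-1}(v-\bar v)$.

{\it The region $|u|\le L$, $R>L$.} Take $J=N^2\mathbf{1}$ and
$w=LV^{-1}(v-\bar v)/R$. By Eq.~(\ref{eq:gauss}), $\rho$ is at most a power
of $N$ times $e^{L^2/2-LR}\le e^{-L^2/4}e^{-LR/4}$. Since $V$ and $\bar v$
are bounded by $L^K$, the integral is negligible.

{\it The region $|u|\le L$, $R\le L$.} Here every linear function of $v$ lies
within $L$ standard deviations of the mean of the same function of $T^*$. In
particular $|g_u|\le CL$. Let $r^*$ be the first component of $T^*$ minus
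$\alpha$ times its $u$-gradient components. By Eq.~(\ref{eq:r}), $r^*$ has
standard deviation $\epsilon$, and so
$x=\alpha\cdot g_u+\frac12\alpha^TI\alpha+\epsilon$. Since $x\ge c/2-\delta$,
only points with
\begin{equation}\label{eq:level}
  2\alpha\cdot g_u+\alpha^TI\alpha
  =2\lG(u)-2\lG(\tilde u)\ge c-\epsilon
\end{equation}
contribute, where $\lG$ is evaluated for $Z=g_u+Iu$.

For any $J$ with $\|J^{-1}\|\le L^K$ choose
$w=V^{-1}\big(v-\bar v-\mathrm{Cov}(T,Y)\big)$, which satisfies
$w^TVw\le L^K$. Then Eq.~(\ref{eq:gauss}) becomes
\begin{equation}\label{eq:core}
  \rho\le(1+\epsilon_0)\,\det J\;\gamma_V(v-\bar v)\,\langle e^Y\rangle_v\,.
\end{equation}
Here $\langle\cdot\rangle_v$ is the expectation conditional on $T^*=v$,
calculated as if $(T^*,Y)$ were Gaussian with its actual first two moments.

\subsection{Identified points}

In case (A) take $J=I_F$. The mean and the standard deviation of $Y$ are
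$\epsilon$, so $\langle e^Y\rangle_v=1+\epsilon$ for $R\le L$. The integral of
$\gamma_V$ over $x$ is at most the marginal Gaussian density of the gradient.
In the present region this density is $(1+\epsilon)\gamma_I(g+Iu)$.

Change variables from $(u,g)$ to $Z=g+Iu$. On the face $F$ the Jacobian is
$\det I_F=\det J$. Each $Z$ arises from exactly one face and one pair
$(u,g)$, because these are the conditions for $u$ to maximise the strictly
concave function $\lG$ on the box. For large $N$ the rescaled boxes coincide
with their tangent cones within distance $CL^2$ of the origin. Hence
Eq.~(\ref{eq:level}) reads $D(Z)\ge c-\epsilon$. The sum over all faces is
thus at most
\[
  (1+\epsilon)\int\dd Z\,\gamma_I(Z)\,\mathbf{1}_{\{D(Z)\ge c-\epsilon\}}
  =(1+\epsilon)\,Q(c-\epsilon)\,,
\]
which proves Eq.~(\ref{eq:sharpA}). Finally, $D$ is homogeneous of degree two
in $Z$, so $Q$ is continuous for $c>0$. Together with $p\le\bar p$ and
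$p\to Q$ this completes the proof of Result~2.

\section{How significant is an oscillation signal?}
\label{sec:lee}

Case (B) describes the test of no oscillations, with $s=\sq$ and $m=\dm$ in
an interval bounded away from zero. It also describes the decoherence test of
Ref.~\cite{schwetz}, in which the interference term is multiplied by
$1-\zeta$. In that test $s=1-\zeta$, and $\sq$ is one of the nuisance
parameters.

Let $U(m)$ be the part of $Z_s(m)$ uncorrelated with the nuisance scores,
normalised to unit variance. Introduce the arc length $l\in[0,\Lambda]$ by
$\dd l=(\mathrm{Var}\,\partial_mU)^{1/2}\,\dd m$, and denote derivatives with
respect to $l$ by a prime. Then $U$ and $U'$ are independent standard normal
variables, and
\begin{equation}
  U''=-U+\Omega(l)\,U_\perp\,,
\end{equation}
where $U_\perp$ is standard normal and independent of both. This defines the
curvature $\Omega$. Let $\Phi$ be the standard normal distribution function.

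\medskip\noindent
{\bf Result 3.} {\it In case (B) the free quantities can be chosen such that,
for every $c>0$ and even for the closed form~(\ref{eq:closed}),
\begin{equation}\label{eq:sharpB}
  \limsup_{N\to\infty}\bar p(c)\le\Phi(-\sqrt c)
  +\frac{e^{-c/2}}{2\pi}\int_0^\Lambda\dd l\;e^{\Omega(l)^2/2c}\,.
\end{equation}}

To prove this, it remains to integrate Eq.~(\ref{eq:core}). On faces with
$s=0$ one has $\tilde u=u$, so Eq.~(\ref{eq:level}) fails and they do not
contribute. On the remaining faces that meet $|u|\le L$ one has $g_u=0$. A
change of $u$, linear at fixed $m$, brings $\lG$ to the form
\begin{equation}
  \lG=\sigma U(l)-\tfrac12\sigma^2+y\cdot Z_\nu-\tfrac12|y|^2 ,
\end{equation}
where $\sigma$ is a positive multiple of $u_s$, and $Z_\nu$ is a standard
normal vector independent of $U$. Condition~(\ref{eq:level}) becomes
$\sigma^2\ge c-\epsilon$. In particular $u_s$ is bounded away from zero, and
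the covariance of the gradient has a bounded inverse.

Choose $J$ as the mean of $-(\nabla^2\lG)_F$ conditional on $\nabla\lG=g$.
It is evaluated below and satisfies $\|J^{-1}\|\le L^K$. Conditioning on
$T^*$ is the same as conditioning on its gradient part and on $r^*$. Given
the gradient part, $r^*$ has variance at least $\lambda^2$, while its
covariance with $Y$ is $\epsilon_0$. The conditioning on $r^*$ therefore
shifts the mean of $Y$ by at most $L\epsilon_0/\lambda$, which tends to zero
for large $K_0$. It can only reduce the variance of $Y$. Up to a factor
$1+o(1)$, the integral of Eq.~(\ref{eq:core}) over $x$ is thus at most
\begin{equation}
  \det J\;\times\;(\mbox{density of }\nabla\lG\mbox{ at }g)\;\times\;
  \mathrm{E}\big[e^Y\,\big|\,\nabla\lG=g\big]\,,
\end{equation}
where now $Y=-\mathrm{tr}\,[J^{-1}(\nabla^2\lG)_F]-\dim F$. Since the
gradient along $F$ vanishes, the Hessian transforms as a tensor, and the
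integral may be evaluated in the coordinates $(\sigma,y,l)$.

In the interior, $\nabla\lG=0$ means $U=\sigma$, $Z_\nu=y$ and $\sigma U'=0$.
The density is
$\gamma_1(\sigma)\gamma_{\mathbf{1}}(y)/(\sqrt{2\pi}\,\sigma)$, and
\[
  -\nabla^2\lG=\mathrm{diag}\big(1,\mathbf{1},\sigma^2-\sigma\Omega U_\perp\big)\,.
\]
Hence $\det J=\sigma^2$ and $Y=-\Omega U_\perp/\sigma$. After integration over
$y$ the limiting contribution is
\begin{equation}
  \int_0^\Lambda\dd l\int_{\sqrt c}^\infty\frac{\sigma\,\dd\sigma}{2\pi}\,
  e^{-\sigma^2/2}\,e^{\Omega^2/2\sigma^2}
  \le\frac{e^{-c/2}}{2\pi}\int_0^\Lambda\dd l\;e^{\Omega^2/2c}\,.
\end{equation}
At either end of the range of $m$ one has $J=\mathbf{1}$ and $Y=0$ in these
coordinates. The normal derivative $\sigma U'$ points outwards with
probability $1/2$, so each end contributes $\frac12\Phi(-\sqrt c)$. This
proves Result~3.

The exact $p$-value tends to $P(\max_lU\ge\sqrt c)$ as
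$N\to\infty$~\cite{davies,andrews}. If $U$ is not perfectly correlated at two
different points, this probability behaves as $\Lambda e^{-c/2}/2\pi$ for
$c\to\infty$~\cite{AW}. The ratio of the right-hand side of
Eq.~(\ref{eq:sharpB}) to the exact limit therefore tends to one at high
significance. With the factor $e^{\Omega^2/2c}$ omitted, that expression is
the Gaussian bound of Davies~\cite{davies}. Result~1 can thus be viewed as a
finite-sample Poisson version of it.

In Ref.~\cite{schwetz} the value $\Delta X^2=4.4$ for complete decoherence
was converted into a significance with one degree of freedom. Since $\dm$ is
not identified at $\zeta=1$, this conversion omits a trial factor, which for
large $N$ and $c$ is $\Lambda\sqrt{c/8\pi}$. The physical question has long
been settled by later data~\cite{kamland08}. For tests of this type,
Eq.~(\ref{eq:main}), maximised over the nuisance parameters, supplies a valid
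global $p$-value whatever the number of events.

\section{Conclusions}
\label{sec:conclusions}

I have derived an explicit upper bound on the tail probability of the profile
likelihood ratio for Poisson data with Gaussian pull terms. It replaces the
simulation of Ref.~\cite{schwetz} by an integral built from the predicted
spectrum. The resulting confidence regions cover at every parameter point,
for every value of the nuisance parameters and at every exposure. No
identifiability or large-sample assumption is needed for this. For large
exposure the same formula reproduces the distributions of Wilks and Chernoff
at identified points, and the look-elsewhere tail at high significance.

Some limitations should be stated. The bound has not been evaluated
numerically here, and no new KamLAND contours are claimed. Its tightness is
proven in the two limits of Results~2 and~3. For a weak signal with several
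competing maxima it remains valid, but the amount of over-coverage has not
been determined. Finally, the dimension of the integral grows with the number
of parameters, so the method is most readily applied to fits with few
nuisance parameters, such as the first KamLAND analysis.

\end{document}
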